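\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{surfacetheorem}{Theorem 5.1}
\newtheorem*{remark}{Remark}

\title{Geodesic Foliations by Circles:\\ Short Proofs of the Theorems of Wadsley and Mounoud--Suhr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of the main results of Mounoud and Suhr on pseudo-Riemannian geodesic foliations by circles. Wadsley's Theorem is proved directly in every signature, its difficult step being reduced to the fact that a shortest path has no corner. The lightlike and the type changing counterexamples come from one explicit formula for a Lorentzian metric. Finally a single intersection argument, valid for compact and non-compact surfaces alike, shows that a Lorentzian surface with closed spacelike geodesics is finitely covered by a cylinder on which they are simple and of equal length.
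\end{abstract}

\section{Introduction}

A flow whose orbits are closed unit speed geodesics of a Riemannian metric is periodic. This theorem of Wadsley \cite{Wadsley} underlies much of the theory described in \cite{Besse}. Closedness of the orbits is not enough, since Sullivan and Thurston found compact manifolds foliated by circles of unbounded length \cite{Sullivan}. Mounoud and Suhr \cite{MS} studied the question for indefinite metrics and obtained three main results. We prove each of them in full, without using Wadsley's Theorem or any statement of \cite{MS} as an input.

The first result extends Wadsley's Theorem to foliations without lightlike leaves (Theorem~\ref{wadsley}). In \cite{MS} it is reduced to the Riemannian case, which is quoted from Epstein's Appendix~A in \cite{Besse}. Our proof begins as the classical one does, with the period function, the first variation formula and Baire's theorem (see also \cite{Suhr}). The remaining difficulty is the set where the periods are not locally bounded. We dispose of it by Lemma~\ref{corner}, which we have not seen used for this purpose. The lemma is modelled on Montgomery's device \cite{Montgomery} of continuing a periodic map by the identity outside an invariant open set. Montgomery concludes with Newman's theorem on periodic homeomorphisms, whereas we only compare the lengths of two paths.

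The second result says that lightlike leaves really must be excluded.

\begin{theorem}\label{examples}
There is a compact Lorentzian $5$-manifold with a smooth foliation by closed geodesics whose lengths, measured with a Riemannian metric, are unbounded. One can arrange either of the following:
\begin{itemize}
\item[(a)] every leaf is lightlike, and the metric and the foliation are real-analytic;
\item[(b)] spacelike, timelike and lightlike leaves all occur.
\end{itemize}
\end{theorem}

In \cite{MS} the metric for (b) has signature $(3,2)$. It is given near the lightlike leaves by a $5\times5$ matrix, extended by gluing, and checked by computing brackets. We keep Thurston's manifold, the flat cut-off of \cite{MS} and, essentially, the $1$-form dual to the flow that appears there. The simplification is to write the metric globally in terms of this $1$-form. The geodesic equation becomes one scalar identity, (a) and (b) are treated together, and the metric is Lorentzian in both cases.

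The third result is Theorem 6.1 of \cite{MS}.

\begin{surfacetheorem}
Let $(M,g)$ be a Lorentzian surface whose spacelike (resp.\ timelike) geodesics are all closed. Then some finite cover of $M$ is diffeomorphic to $S^1\times\R$, and its spacelike (resp.\ timelike) geodesics are simple closed curves of one common length.
\end{surfacetheorem}

The original proof separates the compact from the non-compact case, and uses the Sasaki metric, the centre of a free group, bigons and an auxiliary spacelike foliation. None of these is needed. We show that, in the natural candidate for the cover, any two spacelike geodesics meet, and this forces the deck group to be finite. The last inference is the one Calabi and Markus \cite{CM} made for de Sitter space. The intersection property comes from a connectedness argument in the spirit of \cite{GG}, which Mounoud and Suhr apply in \cite[Proposition 2.3]{MS2} to the cylinders that their theorem provides. Our observation is that it works before the topology is known, and then determines it.

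\subsection*{Notation}
Everything is $C^\infty$, and $M$ is a connected manifold without boundary. Riemannian metrics count as pseudo-Riemannian. A set is \emph{saturated} if it is a union of orbits. If $X$ is a vector field on $(M,g)$ and $\alpha=g(X,\cdot)$, then $d\alpha(X,Z)=g(\nabla_XX,Z)-g(\nabla_ZX,X)$, that is,
\begin{equation}\label{geod}
g(\nabla_XX,\cdot)=i_Xd\alpha+\tfrac12\,d\big(\alpha(X)\big).
\end{equation}
Thus a unit vector field is geodesic if and only if its flow preserves $\alpha$, as in \cite{Sullivan2}.

\section{Wadsley's Theorem in Every Signature}

Let $\F$ be a foliation of $M$ by circles. Let $M'\to M$ be the double cover formed by the orientations of the tangent lines of $\F$, and let $\sigma$ be the involution exchanging its sheets.

\begin{theorem}\label{wadsley}
The following are equivalent.
\begin{itemize}
\item[(1)] For some pseudo-Riemannian metric, the leaves are all spacelike geodesics or all timelike geodesics.
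\item[(2)] For some (equivalently, every) Riemannian metric, the leaves through any given compact set have bounded length.
\item[(3)] The group $\mathrm O(2)$ acts smoothly on $M'$, with $\sigma$ an element of $\mathrm O(2)\setminus\mathrm{SO}(2)$, and every orbit has two components, each projecting diffeomorphically onto a leaf.
\end{itemize}
\end{theorem}

Its core is a statement about flows.

\begin{theorem}\label{flow}
Let $X$ be a vector field on $M$ whose orbits are all circles. If its flow $\phi$ preserves a $1$-form $\alpha$ with $\alpha(X)=1$, then $\phi_T=\id$ for some $T>0$.
\end{theorem}

Consider first any vector field $X$ whose orbits are circles, and let $\tau(x)$ be the least period of $x$. The function $\tau$ is lower semicontinuous, because periods are bounded away from $0$ in a flow box and a limit of periods is a period. Let $G$ be the open saturated set of points near which $\tau$ is bounded. For $x\in G$ put $\rho(x)=\limsup_{y\to x}\tau(y)$.

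\begin{lemma}\label{period}
On $G$ the function $\rho$ is smooth and constant along orbits, and $\phi_{\rho(x)}(x)=x$.
\end{lemma}

\begin{proof}
Fix $x\in G$ and an integer $k$ with $\tau\le k\tau(x)$ near $x$. As $y\to x$, the only possible limit values of $\tau(y)$ are $\tau(x),2\tau(x),\dots,k\tau(x)$. So every $y$ close to $x$ has a period close to $S=k!\,\tau(x)$. Take a function $z$ near $x$ with $Xz=1$. By the implicit function theorem, for $y$ in a small ball about $x$ the equation $z(\phi_t(y))=z(y)$ has a unique solution $t=P(y)$ in a small interval $I$ about $S$, and $P$ is smooth. Thus $P(y)$ is the only period of $y$ in $I$. This description depends only on the orbit, so $P$ extends to a smooth invariant function on the saturation $V$ of the ball.

The field $PX$ generates an action of $\R/\Z$ on the connected manifold $V$. Dividing $P$ by the order of the kernel, we make the action effective. It preserves a Riemannian metric, by averaging, and a non-trivial isometry of a connected manifold has a nowhere dense fixed set. A point with $\tau<P$ is fixed by one of the elements $\frac12,\frac13,\dots$, so $\tau=P$ on a dense subset of $V$ by Baire's theorem. Since $\tau\le P$, we get $\rho=P$ on $V$.
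\end{proof}

\begin{fact}\label{variation}
Suppose that $\phi$ preserves a $1$-form $\alpha$ with $\alpha(X)=1$. Then any smooth function $P$ on an open set with $\phi_{P(x)}(x)=x$ is locally constant.
\end{fact}

\begin{proof}
Differentiation gives $d\phi_{P(x)}(v)+dP(v)X=v$. Applying $\alpha$ leaves $dP(v)=0$.
\end{proof}

\begin{lemma}\label{corner}
Let $W$ be an open subset of a Riemannian manifold $(M,h)$, and let $\psi$ be a diffeomorphism of $M$ that restricts to an isometry of $W$ onto itself. Let $y\in\partial W$ be a point that is not interior to $\overline W$. If $\psi$ fixes all points of $\partial W$ near $y$, then it fixes all points of $W$ near $y$.
\end{lemma}

\begin{proof}
Take a convex neighbourhood $C$ of $y$ such that $\psi$ fixes $\partial W\cap C$ pointwise, and a point $e\in C\setminus\overline W$. Let $w\in W$ be so close to $y$ that $w$ and $\psi(w)$ lie in $C$. Let $c\subset C$ be the minimizing geodesic from $e$ to $w$, and $p$ its last point outside $W$. Then $p\in\partial W$, so $p\ne e$ and $\psi(p)=p$.

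Follow $c$ from $e$ to $p$, and then $\psi\circ c$ from $p$ to $\psi(w)$. This path $c'$ is as long as $c$, so $d(e,\psi(w))\le d(e,w)$. The same argument for $\psi^{-1}$ and the point $\psi(w)$ gives the reverse inequality. Hence $c'$ is minimizing, and is therefore an unbroken geodesic. It has the same initial segment and the same length as $c$, so $\psi(w)=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
By Lemma \ref{period} and Fact \ref{variation}, $\rho$ is locally constant on $G$. It therefore suffices to show that the closed set $B=M\setminus G$ is empty. Suppose it is not. The sets $\{\tau\le N\}$ are closed, so Baire's theorem gives a number $N$ and a connected open set $D$ with
\[
\emptyset\ne B\cap D\subset\{\tau\le N\}.
\]
We show that $\tau\le N$ on all of $D$, which contradicts $B\cap D\neq\emptyset$.

Let $W$ be a component of $G$ meeting $D$, and let $T$ be the value of $\rho$ on $W$. Then $W$ is saturated and $\phi_T=\id$ on $\overline W$. For any Riemannian metric $h_0$ on $M$, the metric $h=\int_0^T\phi_t^*h_0\,dt$ is defined on all of $M$ and is invariant under the flow on $W$.

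Since $D$ is connected and not contained in $W$, the set $\partial W\cap D$ is non-empty. It lies in $B$, and on it $\tau$ takes values in $\{T,\frac T2,\frac T3,\dots\}$. Choose $y\in\partial W\cap D$ with $\tau(y)$ maximal. By lower semicontinuity, $\tau=\tau(y)$ on $\partial W$ near $y$. Also $y$ is not interior to $\overline W$, because $\tau\le T$ on $\overline W$ and $y\notin G$. So Lemma \ref{corner} applies to $\psi=\phi_{\tau(y)}$, and gives $\tau\le\tau(y)\le N$ on a non-empty open subset of $W$. By the definition of $\rho$ we obtain $T\le N$. Hence $\tau\le N$ on $W$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wadsley}]
Each leaf lifts to two oriented circles in $M'$, exchanged by $\sigma$. To obtain (3) it is enough to find a non-vanishing field $Y$ tangent to these circles, with $\sigma_*Y=-Y$ and with $2\pi$-periodic flow. This flow and $\sigma$ then generate the action.

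Assume (1) or (2). Lift the metric in question to $M'$ and let $X$ be the positively oriented unit field along the circles, so that $\sigma_*X=-X$. In case (1), formula \eqref{geod} shows that $X$ preserves $\alpha=g(X,\cdot)/g(X,X)$. Theorem \ref{flow} gives a period $T$ on a component of $M'$, hence on $M'$ by symmetry, and we take $Y=\frac{T}{2\pi}X$. In case (2) we have $G=M'$ and $\rho\circ\sigma=\rho$, and by Lemma \ref{period} we can take $Y=\frac{\rho}{2\pi}X$.

Assume (3), and let $Y$ generate the action of $\mathrm{SO}(2)$. The saturation of a compact set is compact, so $Y$ is bounded on it for every Riemannian metric. This gives (2). Now take an $\mathrm O(2)$-invariant Riemannian metric $h$ and divide it by $h(Y,Y)$. The result descends to $M$ and makes $Y$ a unit Killing field, which is geodesic by \eqref{geod}. This gives (1).
\end{proof}

These results apply directly to geodesic flows. On the hypersurfaces $g(v,v)=\pm1$ of $TM$, the geodesic flow preserves the Liouville form $\xi\mapsto g(v,d\pi(\xi))$, where $\pi\colon TM\to M$ is the projection. This form takes the value $\pm1$ on the generator of the flow. In particular we recover \cite[Theorem 2.7]{MS}.

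\begin{corollary}
If the geodesic flow of $(M,g)$ on non-zero vectors has a periodic reparametrization, then $g$ is definite.
\end{corollary}

\begin{proof}
We may assume $\dim M\ge2$, so that the space of non-zero vectors is connected. The periods are locally bounded, so $\rho$ is smooth and positive on this space. The continuous function $\rho(v)\sqrt{|g(v,v)|}$ is invariant under scaling. By Fact \ref{variation} it is locally constant wherever it is non-zero. It is therefore a non-zero constant, and no vector is lightlike.
\end{proof}

\section{A Variant of Thurston's Example}\label{thurston}

We use Thurston's flow \cite{Sullivan} with slightly simpler coefficients. Let $Q$ be the compact quotient of $\R^3$ by the Heisenberg lattice
\[
(x,y,z)\mapsto(x+l,\;y+m,\;z+n+ly),\qquad l,m,n\in\Z,
\]
and let $M=Q\times(\R/2\pi\Z)^2$, with coordinates $t,u$ on the last two factors. The form $\theta=x\,dy-dz$ is invariant under the lattice, so $(\theta,dx,dy,dt,du)$ is a coframe on $M$. Let $s=s(u)$ be a smooth function that vanishes somewhere but not identically. Define $X$ by
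\[
\theta(X)=1,\quad dx(X)=2s\cos t,\quad dy(X)=2s\sin t,\quad dt(X)=2s^2,\quad du(X)=0 .
\]

The function $s$ is constant along each orbit. If $s=0$, then $X=-\partial_z$ and the orbit is closed. If $s\ne0$, then $t$ first returns to its initial value at time $\pi/s^2$. During this time $(x,y)$ runs once counterclockwise round a circle of radius $1/|s|$, and $z$ changes by
\[
\oint x\,dy-\int\theta=\frac{\pi}{s^2}-\frac{\pi}{s^2}=0 .
\]
So the orbit is closed, with least period $\pi/s^2$. As $X$ has no zero and $M$ is compact, the orbits form a foliation by circles of unbounded length.

\section{The Lightlike and Type Changing Metrics}

\begin{proof}[Proof of Theorem \ref{examples}]
Keep the notation of Section \ref{thurston}, and let $a=a(u)$ be a second smooth function. Put
\[
\eta_1=dx-2s\cos t\;\theta,\quad \eta_2=dy-2s\sin t\;\theta,\quad \eta_3=dt-2s^2\theta,\quad \beta=du+a\,(dt-s^2\theta).
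\]
The forms $\theta,\eta_1,\eta_2,\eta_3,\beta$ arise from $\theta,dx,dy,dt,du$ by a unitriangular substitution, so they are a coframe. Hence
\[
g=\theta\otimes\beta+\beta\otimes\theta+\eta_1^2+\eta_2^2+\eta_3^2
\]
is a Lorentzian metric on $M$. From $\eta_i(X)=0$, $\theta(X)=1$ and $\beta(X)=as^2$ we get
\[
g(X,\cdot)=du+a\,dt,\qquad g(X,X)=2as^2 .
\]
Formula \eqref{geod} now reads
\[
g(\nabla_XX,\cdot)=-2a's^2\,du+(as^2)'\,du=s\,(2as'-a's)\,du .
\]
The right-hand side vanishes if $a=0$, and also if $a=s|s|$, since then $a'=2|s|s'$.

For (a), take $s=\sin u$ and $a=0$. All the data are real-analytic and $g(X,X)=0$. For (b), take $s=e^{-1/\sin^2u}\sin u$, extended by $0$, and $a=s|s|$. The function $a$ is smooth because $s$ vanishes to infinite order at its zeros. Then $g(X,X)=2s^3|s|$ has the sign of $\sin u$, so all three types occur.
\end{proof}

\begin{remark}
Changing the signs of the terms $\eta_i^2$ does not affect the computation. Both examples therefore exist in every indefinite signature in dimension $5$.
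\end{remark}

\section{The Case of Surfaces}

\begin{theorem}\label{surface}
Let $(M,g)$ be a Lorentzian surface whose spacelike (resp.\ timelike) geodesics are all closed. Then some finite cover of $M$ is diffeomorphic to $S^1\times\R$, and its spacelike (resp.\ timelike) geodesics are simple closed curves of one common length.
\end{theorem}

The following fact is classical.

\begin{fact}\label{injective}
A regular spacelike curve $\gamma$ in a simply connected Lorentzian surface is injective.
\end{fact}

\begin{proof}
The surface carries a timelike vector field $Z$, so it is a plane. If $\gamma$ is not injective, some arc of it is a Jordan curve with at most one corner. As $\det(\dot\gamma,Z)$ has constant sign, one of $\pm Z$ points into the enclosed disc all along its boundary. By the Poincar\'e--Bendixson theorem $Z$ has a zero, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
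Replacing $g$ by $-g$ if necessary, we consider spacelike geodesics. After passing to a finite cover, $M$ is oriented and time-oriented. The unit spacelike vectors of $M$, or of any cover of $M$, then form two opposite bundles with fibre $\R$. We denote the positively oriented one by $U(\cdot)$. It is a connected $3$-manifold, and we parametrize spacelike geodesics so that their velocities lie in it.

By Theorem \ref{flow}, applied with the Liouville form, the geodesic flow on $U(M)$ has a period $T$. Let $\widetilde M$ be the universal cover of $M$ and $\Gamma$ its deck group. The time $T$ map on $U(\widetilde M)$ covers the identity of $U(M)$, so it is the differential of some $f\in\Gamma$. In other words,
\[
\gamma(t+T)=f(\gamma(t))\qquad\text{for every spacelike geodesic $\gamma$ of $\widetilde M$.}
\]
The group $\Gamma$ commutes with the geodesic flow, so $f$ is central. Hence $\widehat M=\widetilde M/\langle f\rangle$ is a Galois cover of $M$.

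By Fact \ref{injective}, $\gamma(t')=f^k(\gamma(t))$ holds if and only if $t'=t+kT$. Thus every spacelike geodesic of $\widehat M$ is a simple closed curve of length $T$, and $f$ has infinite order. Being an orientable surface with fundamental group $\Z$, the surface $\widehat M$ is diffeomorphic to $S^1\times\R$.

It remains to see that $\widehat M\to M$ is finite. Fix a spacelike geodesic $c$ of $\widehat M$. Its velocity curve $\dot c$ is an embedded circle in the $3$-manifold $U(\widehat M)$, so $U(\widehat M)\setminus\dot c$ is connected. In this complement consider the vectors whose geodesic meets $c$. They form a closed set, because $c$ is compact and each geodesic is traversed in time $T$. They form an open set, because distinct geodesics of a surface meet transversally. The set is non-empty, since it contains vectors based on $c$. So every spacelike geodesic of $\widehat M$ meets $c$.

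In particular $\kappa(c)\cap c\ne\emptyset$ for every deck transformation $\kappa$ of $\widehat M\to M$. The deck group acts properly and $c$ is compact, so the group is finite.
\end{proof}

\begin{corollary}
If all spacelike geodesics of a Lorentzian surface are closed, then none of its timelike or lightlike geodesics is closed. In particular, on every Lorentzian surface some spacelike or timelike geodesic fails to close.
\end{corollary}

\begin{proof}
Such a closed geodesic would lift to a closed future-directed causal curve in the cylinder $\widehat M$. A spacelike geodesic through one of its points is a simple closed curve, and so separates $\widehat M$. Future-directed causal curves cross it transversally and always towards the same side, so one that meets it cannot close up.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Ergeb. Math. Grenzgeb. 93, Springer, 1978. Appendix A by D. B. A. Epstein.

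\bibitem{CM} E. Calabi and L. Markus, Relativistic space forms, \emph{Ann. of Math.} 75 (1962), 63--76.

\bibitem{GG} D. Gromoll and K. Grove, On metrics on $S^2$ all of whose geodesics are closed, \emph{Invent. Math.} 65 (1981), 175--177.

\bibitem{Montgomery} D. Montgomery, Pointwise periodic homeomorphisms, \emph{Amer. J. Math.} 59 (1937), 118--120.

\bibitem{MS} P. Mounoud and S. Suhr, Pseudo-Riemannian geodesic foliations by circles, arXiv:1112.5652.

\bibitem{MS2} P. Mounoud and S. Suhr, On spacelike Zoll surfaces with symmetries, arXiv:1402.5377.

\bibitem{Suhr} S. Suhr, Wadsley's theorem in pseudo-Riemannian geometry, arXiv:1111.5975.

\bibitem{Sullivan} D. Sullivan, A counterexample to the periodic orbit conjecture, \emph{Publ. Math. IH\'ES} 46 (1976), 5--14.

\bibitem{Sullivan2} D. Sullivan, A foliation of geodesics is characterized by having no ``tangent homologies'', \emph{J. Pure Appl. Algebra} 13 (1978), 101--104.

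\bibitem{Wadsley} A. W. Wadsley, Geodesic foliations by circles, \emph{J. Differential Geom.} 10 (1975), 541--549.

\end{thebibliography}

\end{document}
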